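\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\para}[1]{\par\vspace{2ex}\noindent\textbf{#1}\ }

\title{A Fourier-Free Distinguisher for Negation-Limited\\ Weak Pseudorandom Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Chen, Guo, Li, Lin, and Sun
that random examples distinguish $k$-monotone functions from random functions in
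time $\exp\big(O(n^{1/3}(k\log n)^{2/3})\big)$. Our distinguisher computes one
weighted average over pairs of examples. Its analysis consists of a telescoping
sum, the Cauchy--Schwarz inequality and Chebyshev's inequality.

The proof also replaces $\log n$ by $\log(2n/k)$, so exponentially secure weak
pseudorandom functions need $\log n-O(1)$ negations. A few more lines show that
every $2$-monotone function has a nonzero Fourier coefficient of degree
$O(n^{1/3}\log^{2/3}n)$.
\end{abstract}

\maketitle

\section{Introduction}

An attack on a whole class of circuits tells us which resources a cryptographic
primitive cannot do without. This paper is about one such attack, in which the
resource is the negation gate. We recall the primitive and the circuit class,
and then the earlier work.

\para{Pseudorandom functions.}
A pseudorandom function (PRF)~\cite{GGM86} must look random to an adversary who
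chooses its inputs. A \emph{weak} PRF only has to withstand an adversary who sees
its values at independent uniform points. Attacks on weak PRFs are harder to
find, since the adversary cannot ask for the values at two related points.

\para{Negation-Limited Computation.}
A Boolean function is \emph{$k$-monotone} if it is the parity of $k$ monotone
functions. By results of Markov~\cite{Mar58} and Blais et al.~\cite{BCOST15}, a
circuit of any size with $r$ negation gates computes a $2^{r+1}$-monotone
function. An attack on $k$-monotone functions therefore applies to all circuits
with about $\log k$ negations.

\para{PRFs in Negation-Limited Computation.}
Guo, Malkin, Oliveira, and Rosen~\cite{GMOR15} proved that PRFs need
$\log n-O(1)$ negations. For weak PRFs, the first attacks were learning
algorithms: that of Blum, Burch, and Langford~\cite{BBL98} for $k=1$, and that of
Blais et al.~\cite{BCOST15}, with running time $n^{O(k\sqrt n)}$, for general $k$.
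Chen, Guo, Li, Lin, and Sun~\cite[Theorem~1.3]{CGLLS} brought the time for
distinguishing down to $\exp\big(O(n^{1/3}(k\log n)^{2/3})\big)$.

Theirs is the only proof of this bound that we know of. It runs the low-degree
algorithm~\cite{LMN93} on slices of the cube. It relies on the orthogonal basis
of Filmus and Srinivasan~\cite{Fil16,Sri11}, on norm estimates and a spectral
formula for total influence in that basis, and on a shadow inequality of
O'Donnell and Wimmer~\cite{OW09}. We show that none of these tools is needed.

\subsection{Our Results}

For an algorithm $D$ and a function $f$ on $n$ bits, $D^f$ denotes a run of $D$
on independent examples $(x,f(x))$ with $x$ uniform. The letter $R$ denotes a
uniformly random Boolean function on $n$ bits.

\begin{definition}[Weak Pseudorandom Functions]
A family $\{F_s\}$ with a random key $s$ is a \emph{$(c,\gamma)$-secure weak PRF}
if $\big|\Pr[D^{F_s}\text{ accepts}]-\Pr[D^R\text{ accepts}]\big|\le\gamma$ for
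every circuit $D$ of size at most $c$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $1\le k<n$. There is an algorithm $D$ with running time
\[
\exp\Big(O\big(n^{1/3}(k\log(2n/k))^{2/3}\big)\Big)
\]
such that $\Pr[D^f\text{ accepts}]-\Pr[D^R\text{ accepts}]>1/3$ for every
$k$-monotone function $f$ on $n$ bits. In particular, no family of $k$-monotone
functions is an $\big(\exp(O(n^{1/3}(k\log n)^{2/3})),1/3\big)$-secure weak PRF.
\end{theorem}

The second sentence is the theorem of Chen et al. It follows from the first by
averaging over the key and simulating $D$ by a circuit, since
$\log(2n/k)\le2\log n$. The condition $k<n$ is left implicit in~\cite{CGLLS} and
cannot be dropped (see Section~\ref{sec:kmon}).

Chen et al.\ deduce that exponential security requires $\log n-O(\log\log n)$
negations. The smaller logarithm in Theorem~\ref{thm:main} removes the
$\log\log n$ term.

\begin{corollary}\label{cor:neg}
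For every $\alpha>0$ there is a constant $C$ such that, for large $n$, every
$(2^{\alpha n},1/3)$-secure weak PRF has a member that needs at least $\log n-C$
negations.
\end{corollary}

The lemma behind Theorem~\ref{thm:main} also has a consequence for the ordinary
Fourier spectrum.

\begin{theorem}\label{thm:fourier}
Let $1\le k<n$. Every $k$-monotone $f:\cube\to\{\pm1\}$ has a nonzero Fourier
coefficient of degree $O\big(n^{1/3}(k\log(2n/k))^{2/3}\big)$.
\end{theorem}

For $k=2$ the degree is $o(\sqrt n)$. This proves Conjecture~6.2
of~\cite{CGLLS}, read for $\pm1$-valued functions. (For a nonzero $0/1$-valued
function the empty set is a trivial witness.)

\para{Our Techniques.}
Draw $x$ with a small random bias of at most $\delta$, and let $y$ be a noisy copy
of $x$. We study the correlation $\E[f(x)f(y)]$ in three steps.
\begin{enumerate}
\item At noise rate $\delta/4k$ the correlation is at least $1/2$, because $x$
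and $y$ are sandwiched between $x\wedge y$ and $x\vee y$.
\item Applying the noise twice does no worse than squaring the correlation. So
when only a $\delta$ fraction of the coordinates is copied, the correlation is
still at least $\exp(-O(\frac k\delta\log\frac1\delta))$.
\item Such a pair has a density with second moment $\exp(O(\delta^2n))$ relative
to two independent uniform points. So we can estimate the correlation by
reweighting pairs of uniform examples.
\end{enumerate}
Balancing the two exponents gives the theorem.

From Chen et al.\ we keep the plan of averaging over a window of Hamming weights
and paying in samples for its width. The individual steps have familiar
relatives. Step~(1) is a finite-difference analogue of the Margulis--Russo
formula~\cite{Mar74,Rus81}. Lifshitz~\cite{Lif20} and Keevash, Lifshitz, Long,
and Minzer~\cite{KLLM19} also relate thresholds to noise stability by coupling
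two biased measures. Step~(2) is a standard property of noise stability, usually
read off from its Fourier formula~\cite{OD14}. Step~(3) is importance sampling.
Balcan, Blais, Blum, and Yang~\cite{BBBY12} used noise sensitivity to test unions
of intervals from random examples. They also used a weighted average over pairs
of examples to test halfspaces, building on~\cite{MORS10}. Our contribution is to
combine these ideas so that no expansion of $f$ in any basis is required.

\para{Paper Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:stab} carries out
steps~(1) and~(2). Section~\ref{sec:dist} carries out step~(3) and completes the
proof of Theorem~\ref{thm:main}, which uses no outside result beyond the basic
inequalities of Section~\ref{sec:ineq}. Section~\ref{sec:cons} proves the two
consequences.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. Inputs lie
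in $\cube$, ordered coordinatewise with $-1<1$. The coordinatewise minimum and
maximum of $x,y$ are $x\wedge y$ and $x\vee y$. An output bit $b$ is written as
$(-1)^b$.

\subsection{$k$-Monotone Functions and Alternating Chains}\label{sec:kmon}

\begin{definition}
A function $f:\cube\to\{\pm1\}$ is \emph{$k$-monotone} if $f=(-1)^G$ for some
nondecreasing $G:\cube\to\{0,1,\dots,k\}$.
\end{definition}

This is the same as being a parity of monotone functions $g_1,\dots,g_k$: take
$G=\sum_i g_i$ in one direction and $g_i=\mathbf 1[G\ge i]$ in the other.

The rest of this subsection matters only for $k=\Omega(n)$ and for
Corollary~\ref{cor:neg}. A chain $x^1\prec\dots\prec x^s$ is \emph{alternating} if
$f(x^j)=(-1)^j$ for all $j$. The following is a form of the decomposition theorem
of~\cite{BCOST15}.

\begin{fact}\label{fact:chain}
$f$ is $k$-monotone if and only if it has no alternating chain of $k+1$ points.
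\end{fact}

\begin{proof}
If $f=(-1)^G$, then along an alternating chain $G$ starts at an odd value and
increases strictly, so the chain has at most $k$ points. Conversely, let $G(x)$ be
the largest size of an alternating chain whose points are all $\preceq x$. Then
$G$ is nondecreasing and at most $k$. Also $f(x)=(-1)^{G(x)}$, since otherwise $x$
would extend that chain.
\end{proof}

An alternating chain of $n+1$ points fixes the values at the bottom and the top of
the cube. So for $k\ge n$ at least $3/4$ of all functions are $k$-monotone. A
uniformly random one is then within statistical distance $1/4$ of $R$, and
Theorem~\ref{thm:main} fails.

\subsection{Biased Measures and Noise}

For $a\in[-1,1]$, let $\mu_a$ be the distribution on $\cube$ whose coordinates are
independent with mean $a$. For $\rho\in[0,1]$, a \emph{$\rho$-copy} of
$x\sim\mu_a$ is a string $y$ formed as follows. Independently for each $i$, we set
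$y_i=x_i$ with probability $\rho$, and otherwise let $y_i$ be a fresh sign of mean
$a$. The pairs $(x_i,y_i)$ are then independent, with
\begin{equation}\label{eq:moments}
\E x_i=\E y_i=a,\qquad \E x_iy_i=\rho+(1-\rho)a^2,\qquad
\Pr[x_i\ne y_i]\le\frac{1-\rho}{2}.
\end{equation}

\subsection{Basic Inequalities}\label{sec:ineq}

We use $1+t\le e^t$, the Cauchy--Schwarz inequality, and Chebyshev's inequality in
the following form. If $Z$ is the average of $N$ independent copies of a random
variable $X$, then for $t>0$,
\begin{equation}\label{eq:cheb}
\Pr\big[|Z-\E X|\ge t\big]\le\frac{\E X^2}{Nt^2}.
\end{equation}

\section{Stability Property of $k$-Monotone Functions}\label{sec:stab}

Fix $k\ge1$ and $\delta\in(0,1/2]$. Put $\epsilon=\delta/(4k)$ and
$A=\{\epsilon,2\epsilon,\dots,4k\epsilon\}\subseteq(0,\delta]$.

\begin{definition}[$(\delta,m)$-stability]\label{def:stab}
A \emph{$\rho$-pair} $(x,y)$ is obtained by choosing $a\in A$ uniformly, drawing
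$x\sim\mu_a$, and letting $y$ be a $\rho$-copy of $x$. For $f:\cube\to\{\pm1\}$,
let $S_f(\rho)=\E[f(x)f(y)]$ over a $\rho$-pair. We call $f$
\emph{$(\delta,m)$-stable} if $S_f(\delta)\ge2^{-m}$.
\end{definition}

\begin{lemma}\label{lem:main}
If $m\ge\frac{4k}{\delta}\ln\frac1\delta$ is a power of two, then every
$k$-monotone function is $(\delta,m)$-stable.
\end{lemma}

The lemma combines two propositions, and only the first involves monotonicity.

\begin{proposition}\label{prop:small}
If $f$ is $k$-monotone and $1-\epsilon\le\rho\le1$, then $S_f(\rho)\ge1/2$.
\end{proposition}

\begin{proposition}\label{prop:square}
$S_f(\rho^2)\ge S_f(\rho)^2$ for every $f:\cube\to\{\pm1\}$ and $\rho\in[0,1]$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\rho=\delta^{1/m}\ge1-\frac1m\ln\frac1\delta\ge1-\epsilon$. By
Proposition~\ref{prop:small}, $S_f(\rho)\ge1/2$. Applying
Proposition~\ref{prop:square} $\log m$ times gives
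$S_f(\delta)=S_f(\rho^m)\ge2^{-m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Write $f=(-1)^G$ and let $\phi(a)=\E_{\mu_a}G\in[0,k]$. The function $\phi$ is
nondecreasing, since we can sample all the $\mu_a$ together by taking independent
uniform $u_i\in[-1,1]$ and setting $x_i=1$ exactly when $u_i\le a$.

Condition on $a$, and let $\eta=\Pr[x_i\ne y_i]\le\epsilon/2$. The maximum and
minimum of $x_i,y_i$ are $\frac{x_i+y_i}{2}\pm\mathbf 1[x_i\ne y_i]$, so
$x\vee y\sim\mu_{a+\eta}$ and $x\wedge y\sim\mu_{a-\eta}$. Since $G$ is
nondecreasing and integer-valued,
\[
\mathbf 1[f(x)\ne f(y)]\le|G(x)-G(y)|\le G(x\vee y)-G(x\wedge y).
\]
Taking expectations,
\[
\Pr[f(x)\ne f(y)\mid a]\le\phi(a+\epsilon/2)-\phi(a-\epsilon/2).
\]
Summed over the $4k$ values $a\in A$, the right side telescopes to at most $k$.
Hence $\Pr[f(x)\ne f(y)]\le1/4$, that is, $S_f(\rho)\ge1/2$.
\end{proof}

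\begin{proof}[Proof of Proposition~\ref{prop:square}]
Choose $a\in A$ uniformly, draw $z\sim\mu_a$, and let $x$ and $y$ be independent
$\rho$-copies of $z$. Given $a$, with probability $\rho^2$ both $x_i$ and $y_i$ are
copied from $z_i$, and otherwise they are independent signs of mean $a$. So
$(x,y)$ is a $\rho^2$-pair. Let $h=\E[f(x)\mid a,z]$. As $f(z)^2=1$,
Cauchy--Schwarz gives
\[
S_f(\rho^2)=\E[h^2]\ge\big(\E[f(z)h]\big)^2=S_f(\rho)^2.\qedhere
\]
\end{proof}

\section{Distinguishers for $k$-Monotone Functions}\label{sec:dist}

Theorem~\ref{thm:main} follows from a distinguisher for stable functions. When the
theorem allows time $2^{\Omega(n)}$, we use brute force instead.

\begin{proposition}\label{prop:dist}
Let $k<n$, let $\delta\in[1/n,1/2]$ be an integer power of two, and let $m$ be an
integer with $4\delta^2n\le m\le n/20$. Algorithm~\ref{alg:dist} runs in time
$2^{O(m)}\poly(n)$. It accepts each $(\delta,m)$-stable function with probability
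at least $1-4/n$, and accepts $R$ with probability at most $4/n+2n^22^{-n/2}$.
\end{proposition}

\begin{proposition}\label{prop:brute}
For $k<n$, there is an algorithm with running time $2^{O(n)}$ that accepts each
$k$-monotone function with probability at least $0.99$, and accepts $R$ with
probability at most $5/8$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\log(2n/k)\ge1$, and let $\delta$ and $m$ be the integer powers of two
with
\begin{equation}\label{eq:param}
k\ell/n\le\delta^3<8k\ell/n,\qquad 4\delta^2n\le m<8\delta^2n.
\end{equation}
Then $4n^{1/3}\le m\le32\,n^{1/3}(k\ell)^{2/3}$, so it suffices to achieve time
$2^{O(m)}\poly(n)$. If $m>n/20$, Proposition~\ref{prop:brute} does so.

Otherwise $n>700$ and $\delta\in[1/n,1/2]$. Since $\delta^3\ge k/n$, we have
$\ln\frac1\delta\le\ell$, and so
\[
\frac{4k}{\delta}\ln\frac1\delta\le\frac{4k\ell}{\delta}\le4\delta^2n\le m.
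\]
By Lemma~\ref{lem:main}, every $k$-monotone function is $(\delta,m)$-stable.
Proposition~\ref{prop:dist} now gives advantage at least
$1-8/n-2n^22^{-n/2}>1/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dist}]
For $a\in A$ let $c_a=\delta+(1-\delta)a^2\le2\delta$, and define
\begin{equation}\label{eq:W}
W_a(x,y)=\prod_{i=1}^n(1+ax_i+ay_i+c_ax_iy_i),\qquad
W=\frac1{4k}\sum_{a\in A}W_a.
\end{equation}
By~\eqref{eq:moments}, given $a$, the $i$th coordinates of a $\delta$-pair equal
$(u,v)$ with probability
\[
\tfrac14\E[(1+ux_i)(1+vy_i)]=\tfrac14(1+au+av+c_auv).
\]
So $W$ is the density of a $\delta$-pair relative to the uniform distribution.
Thus, for independent \emph{uniform} $x$ and $y$,
\begin{align}
\E[f(x)f(y)W(x,y)]&=S_f(\delta),\label{eq:mean}\\
\E W^2\le\max_{a\in A}\E W_a^2=\max_{a\in A}\,(1+2a^2+c_a^2)^n
&\le e^{6\delta^2n}\le2^{3m}.\label{eq:var}
\end{align}

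\begin{algorithm}[ht]
\caption{A Distinguisher for $(\delta,m)$-Stable Functions}\label{alg:dist}
$N\leftarrow n\,2^{5m}$\;
Draw $2N$ examples $(x^j,f(x^j))$ and $(y^j,f(y^j))$, for $j=1,\dots,N$\;
$Z\leftarrow\frac1N\sum_{j=1}^N f(x^j)f(y^j)W(x^j,y^j)$\;
Accept if and only if $Z\ge2^{-m-1}$\;
\end{algorithm}

\para{Soundness.}
The $2N$ points are distinct except with probability at most
$2N^22^{-n}\le2n^22^{-n/2}$, and $R$ labels distinct points by independent uniform
signs. So replacing all labels by independent uniform signs changes the acceptance
probability by at most $2n^22^{-n/2}$. After this replacement, the terms of $Z$
are independent with mean $0$ and second moment $\E W^2$. By~\eqref{eq:cheb}
and~\eqref{eq:var}, $Z\ge2^{-m-1}$ has probability at most
$2^{3m}2^{2m+2}/N=4/n$.

\para{Completeness.}
Let $f$ be $(\delta,m)$-stable. The terms of $Z$ are independent, with mean at
least $2^{-m}$ by~\eqref{eq:mean} and second moment $\E W^2$. The same application
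of~\eqref{eq:cheb} shows that $Z<2^{-m-1}$ has probability at most $4/n$.

\para{Complexity.}
The numbers $a$ and $c_a$ are rationals with a common denominator of $O(\log n)$
bits. Hence~\eqref{eq:W} can be evaluated exactly in time $\poly(n)$, and the
total time is $N\cdot\poly(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:brute}]
Draw $(n+7)2^n$ examples. They cover the cube except with probability at most
$2^ne^{-n-7}<0.01$. Accept if they cover it and there is no alternating chain of
$n$ points, which dynamic programming decides in time $2^{O(n)}$. By
Fact~\ref{fact:chain}, a $k$-monotone function has no such chain.

To find such a chain for $R$, start at the bottom of the cube and keep moving to an
upper neighbor with the opposite value. Step $j$ inspects $n-j+1$ new values, so
the first $n-1$ steps succeed with probability at least
$1-\sum_{i\ge2}2^{-i}=1/2$. Given this, with probability $3/4$ the starting value
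is $-1$ or step $n$ also succeeds. In either case the walk contains an alternating
chain of $n$ points. So $R$ is rejected with probability at least $3/8$.
\end{proof}

\section{Negations and Fourier Coefficients}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:neg}]
Markov's theorem~\cite{Mar58} says that the output bit of a circuit with $r$
negations falls from $1$ to $0$ at most $2^r-1$ times along any chain. An
alternating chain therefore has fewer than $2^{r+1}$ points, and the circuit is
$2^{r+1}$-monotone by Fact~\ref{fact:chain}.

Suppose every member of the family has a circuit with fewer than $\log n-C$
negations, where $C\ge2$. Then all members are $k$-monotone for
$k=\lfloor2^{1-C}n\rfloor$. For large $n$, Theorem~\ref{thm:main} gives a
distinguishing circuit of size $\exp\big(O((C2^{-C})^{2/3}n)\big)$. This is below
$2^{\alpha n}$ if $C$ is large enough in terms of $\alpha$.
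\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Take $\delta$ and $m$ as in~\eqref{eq:param}. We show that
$\hat f(T)=\E[f(x)\prod_{i\in T}x_i]$ is nonzero for some $|T|=O(m)$. This is
trivial if $m>n/20$. Otherwise $f$ is $(\delta,m)$-stable, so by~\eqref{eq:mean}
some $a\in A$ has $\E[f(x)f(y)W_a(x,y)]\ge2^{-m}$.

Suppose $\hat f(T)=0$ whenever $|T|\le5m$. Then $f(x)f(y)$, as a function of $2n$
variables, has norm $1$ and Fourier support on sets of size greater than $10m$.
Cauchy--Schwarz and the product form of $W_a$ give
\[
4^{-m}\le\sum_{|U|>10m}\widehat{W_a}(U)^2
\le4^{-5m}\sum_U2^{|U|}\widehat{W_a}(U)^2
=4^{-5m}(1+4a^2+4c_a^2)^n\le4^{-5m}e^{20\delta^2n}.
\]
Since $20\delta^2n\le5m$, this implies $4^4\le e^5$, which is false.
\end{proof}

\section{Discussion and Open Problems}

\noindent\textbf{The exponent $1/3$.}
For constant $k$, our running time balances $\frac1\delta\log\frac1\delta$ against
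$\delta^2n$. This is essentially the tradeoff in~\cite{CGLLS}, and the simpler
proof does not improve the power of $n$. We do not know whether $2$-monotone
functions have a polynomial-time distinguisher. Nor do we know whether the degree
in Theorem~\ref{thm:fourier} can be lowered to $k$, as Conjecture~6.1
of~\cite{CGLLS} would imply.

\para{Weak learning.}
Chen et al.\ also give a weak learner with running time
$\exp(O(k\sqrt{n\log n}))$. We have not treated that separate result, and
Algorithm~\ref{alg:dist} produces no hypothesis. Can advantage $1/\poly(n)$ over
random guessing be achieved in time $\exp(\tilde O(n^{1/3}))$ for constant $k$?

\end{document}
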